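# Spinfoam Propagator in Closed Form: Lorentzian EPRL Vertex at Finite Barbero–Immirzi Parameter and Its Regge Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed formula for the leading large-spin term of the Lorentzian Engle-Pereira-Rovelli-Livine (EPRL) spinfoam propagator on a 4-simplex. It holds for every real Barbero–Immirzi parameter $\gamma$, for generic 4-simplices with spacelike tetrahedra, and for Gaussian boundary states whose normals depend on the spins in any prescribed analytic way. Fluctuations of the shapes of the tetrahedra enter through a $5\times5$ matrix with at most five poles in $\gamma$. The formula determines exactly which of these states reproduce the Regge propagator as $\gamma\to0$. The state with spin-independent normals, used in the Lefschetz-thimble computation of the propagator, does not. For that state the limit is a one-dimensional integral over the overall scale, to all orders in the inverse area. We evaluate the formula exactly for the 4-simplex used in that computation.

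## I. Introduction

Correlation functions of the metric are the main way to compare Loop Quantum Gravity with perturbative gravity. The connected two-point function on one spinfoam vertex, called the spinfoam propagator, was introduced by Rovelli [1]. For the EPRL model [2], Bianchi, Magliaro and Perini [3] computed its large-spin limit on a regular Euclidean 4-simplex. Bianchi and Ding [4] treated the Lorentzian model and recovered Regge calculus as $\gamma\to0$.

At finite $\gamma$ the Lorentzian propagator involves the inverse of a $54\times54$ Hessian. Han, Huang, Liu, Qu and Wan [5] evaluated it numerically for one 4-simplex at $\gamma=-0.1$. They also sampled the Lefschetz thimble to include higher orders in the inverse spin. Later work has studied the vertex numerically away from shape matching [6] and beyond leading order [7]. We know of no analytic expression for the Lorentzian propagator at finite $\gamma$.

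In this paper we obtain one. With $\lambda$ the scale of the spins, the propagator of two metric components $F,F'$ is

$$
G=\gamma^4\lambda^3\Big[\tfrac12\big(\bar o\cdot o'+o\cdot\Gamma\cdot o'\big)+DF\cdot K^{-1}\cdot DF'\Big]+O(\lambda^2),
\qquad
\Gamma=\sum_{k=1}^5\frac{2\,Q_kP_k^\dagger}{1-i\gamma\kappa_k}. \tag{1}
$$

The first term is due to fluctuations of the shapes at fixed areas, and the second to fluctuations of the areas. The vectors $o,o',P_k,Q_k\in\mathbb C^5$ and the real numbers $\kappa_k$ are explicit geometric data, independent of $\gamma$. The $10\times10$ matrix $K$ and the derivative $DF$ are given in (18) and (19).

Formula (1) exposes a difference between the states used so far. In [3], whose construction [4] follows, the normals change with the summed spins so as to describe a Regge geometry. In [5] the normals are held fixed. For the first state, (1) gives the complete $\gamma$-dependence of the leading term found in [4]. For the second, we show that the Regge action drops out of the limit $\gamma\to0$, to all orders in the inverse area.

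Throughout, $G$ denotes the contribution of the geometric critical point, as a power series in $1/\lambda$. This is the series studied in [3, 4] and reproduced by the thimble of [5]. We do not re-prove the dominance of that point, and we do not treat non-perturbative corrections.

Three earlier ideas are used. Kamiński and Sahlmann [8] analysed the Hessian through complex Lagrangian subspaces and proved that it is non-degenerate. The complex coordinate on the shapes of a tetrahedron comes from [9]. Dittrich and Padua-Argüelles [10] identified the twisted geometries of a 4-simplex with area metrics, which underlies Section III C.

Section II defines the propagator. Section III solves the linearized critical equations, and Section IV derives (1). Section V takes the small-$\gamma$ limit. Section VI gives exact results for the 4-simplex of [5], and Section VII concludes.

## II. Spinfoam Propagator

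This section fixes the class of boundary states and recalls the facts about the vertex that we need.

### A. Boundary State

Take a non-degenerate Lorentzian 4-simplex with spacelike tetrahedra $a=1,\dots,5$. Its triangles have areas $j^0_{ab}$ and outward unit normals $n_{ab}=\langle\xi_{ab},\vec\sigma\xi_{ab}\rangle$, where $\xi_{ab}$ are unit spinors.

We assume that the ten areas are local coordinates on the space of 4-simplices near this one. This holds generically, and it is needed to write Regge calculus in area variables. Nearby areas $j$ then determine a 4-simplex, whose spinors $\xi^R(j)$ we choose analytically.

With $\delta j=j-j^0$, the boundary state is

$$
|\Psi\rangle=\sum_j e^{-i\lambda\zeta\cdot\delta j-\lambda\,\delta j\cdot\hat\alpha\cdot\delta j}\,|\lambda j,\xi(j)\rangle,
\qquad
\hat\alpha_{ff'}=\frac{\alpha_{ff'}}{\sqrt{j^0_fj^0_{f'}}},\quad \operatorname{Re}\alpha>0 . \tag{2}
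$$

Here $f,f'$ label triangles, and $|\lambda j,\xi\rangle$ is the $SU(2)$ average of a product of coherent states [11]. The unit spinors $\xi(j)$ may be any real-analytic family, independent of $\gamma$ and $\lambda$, with $\xi(j^0)=\xi^R(j^0)$. Two choices matter most:

- the *adapted state*, $\xi(j)=\xi^R(j)$, as in [3];
- the *frozen state*, $\xi(j)=\xi^R(j^0)$, as in [5].

### B. Spinfoam Action

The vertex amplitude $A=\langle W|\lambda j,\xi\rangle$ is an integral over $g_a\in SL(2,\mathbb C)$, with $g_1=1$, and over $z_{ab}\in\mathbb{CP}^1$. Its integrand is $e^{\lambda S}\prod_{a>b}(2\lambda j_{ab}+1)$ times a measure independent of the spins, where

$$
S=\sum_{a>b}j_{ab}\Big[2\log\big(\langle J\xi_{ab},Z_{ab}\rangle\langle Z_{ba},\xi_{ba}\rangle\big)
-(1+i\gamma)\log\langle Z_{ab},Z_{ab}\rangle-(1-i\gamma)\log\langle Z_{ba},Z_{ba}\rangle\Big]. \tag{3}
$$

We have set $Z_{ab}=g_a^\dagger z_{ab}$, $Z_{ba}=g_b^\dagger z_{ab}$ and $J(\xi_1,\xi_2)=(\bar\xi_2,-\bar\xi_1)$. The action is holomorphic in all $\xi_{ab}$.

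Let $R_a^+$ and $R_a^-$ be the complex rotations that act on $u\cdot\vec\sigma$ by conjugation with $(g_a^\dagger)^{-1}$ and $g_a$, respectively. Barrett et al. [12] prove the following for the data $(j,\xi^R(j))$.

1. Up to gauge there are two real critical points, exchanged by parity and independent of $\gamma$. At each, $Z_{ab}\propto J\xi_{ab}$ and $Z_{ba}\propto\xi_{ba}$ for $a>b$. We fix one of them.
2. The vectors $b^\pm_{ab}=j_{ab}R^\pm_an_{ab}$ are, up to normalization, the self-dual and anti-self-dual parts of the triangle bivectors.
3. The critical value is $i\gamma S_R+i\theta\cdot j$. Here $S_R=\sum j_{ab}\Theta_{ab}$ is the Regge action, and $\Theta_{ab}=\log(|Z_{ba}|^2/|Z_{ab}|^2)$ are the signed dihedral angles.

The angles $\theta_{ab}$ depend on the phases of the spinors. We choose the phases of $\xi^R(j)$ so that $\theta$ is constant.

### C. Large Spin Expansion

Let $E_{ab}$ be $\gamma$ times the $SU(2)$ generator acting on $\xi_{ab}$. The classical metric component $F=F_a^{bc}=j_{ab}j_{ac}\,n_{ab}\cdot n_{ac}$ corresponds to the operator $\hat F=E_{ab}\cdot E_{ac}$. The propagator is

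$$
G=\langle\hat F\hat F'\rangle-\langle\hat F\rangle\langle\hat F'\rangle,
\qquad \langle\hat O\rangle=\frac{\langle W|\hat O|\Psi\rangle}{\langle W|\Psi\rangle}.
$$

As in [3–5], the spin sum is replaced by an integral and expanded at the critical point. We carry out the expansion in two stages, first in $(g,z)$ and then in $j$. Both Hessians are shown below to be non-degenerate.

The first stage gives

$$
A\sim\lambda^{-12}(A_0+A_1/\lambda+\cdots)\,e^{\lambda\Phi(j,\xi)},
$$

where $\Phi$ is the value of $S$ at the nearby complex critical point. The phase in (2) is fixed by $i\zeta=\nabla_j\Phi(j,\xi(j))|_{j^0}$.

## III. Linearized Critical Equations

In this section we keep the areas fixed and find how the critical point responds to a change of the spinors.

### A. Critical Equations in Vector Form

We complexify, so that $Z$ and $Z^\dagger$ are independent. For $a>b$, define complex unit vectors through the projectors

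$$
\frac{1-\ell_{ab}\cdot\vec\sigma}{2}=\frac{Z_{ab}(J\xi_{ab})^\dagger}{\langle J\xi_{ab},Z_{ab}\rangle},\qquad
\frac{1-u^-_{ab}\cdot\vec\sigma}{2}=\frac{Z_{ab}Z_{ab}^\dagger}{\langle Z_{ab},Z_{ab}\rangle},
$$

$$
\frac{1+\ell_{ba}\cdot\vec\sigma}{2}=\frac{\xi_{ba}Z_{ba}^\dagger}{\langle Z_{ba},\xi_{ba}\rangle},\qquad
\frac{1+u^+_{ba}\cdot\vec\sigma}{2}=\frac{Z_{ba}Z_{ba}^\dagger}{\langle Z_{ba},Z_{ba}\rangle}.
$$

At each end of the link, the remaining vector $u^+_{ab}$ or $u^-_{ba}$ is defined by

$$
2\ell=(1-i\gamma)u^++(1+i\gamma)u^- . \tag{4}
$$

At the real critical point, $\ell=u^\pm=n$.

Vary one end of a link by $\delta Z=XZ$, $\delta Z^\dagger=Z^\dagger\tilde X$ and $\delta\xi=Y\xi$, with traceless matrices. At either end, (3) gives

$$
\delta S=j\operatorname{tr}\Big[-\tfrac{1-i\gamma}{2}X\,u^+\!\cdot\vec\sigma+\tfrac{1+i\gamma}{2}\tilde X\,u^-\!\cdot\vec\sigma+Y\,\ell\cdot\vec\sigma\Big]. \tag{5}
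$$

Stationarity in $g$ and $z$ therefore reads

$$
\sum_bj_{ab}u^\pm_{ab}=0,\qquad R^\pm_au^\pm_{ab}=-R^\pm_bu^\pm_{ba}. \tag{6}
$$

Closure at $a=1$ follows from the other equations. Note that $\gamma$ appears in (4) but not in (6).

Near the real point we replace each $\xi$ by $\xi+xJ\xi$ and write

$$
\frac{1+\ell\cdot\vec\sigma}{2}=\frac{(\xi+xJ\xi)\,(\xi^\dagger+y(J\xi)^\dagger)}{1+xy}.
$$

The variable $x$ is the prescribed displacement of the spinor, and $y$ is the response. To first order,

$$
\delta\ell=xm+y\bar m,\qquad m=\langle\xi,\vec\sigma J\xi\rangle,\quad m\cdot m=0,\quad m\cdot\bar m=2,\quad n\times m=im .
$$

Differentiating (3) gives

$$
\frac{\partial\Phi}{\partial x_{ab}}=\frac{2j_{ab}\,y_{ab}}{1+x_{ab}y_{ab}}. \tag{7}
$$

The two projectors at one end share the factor $Z$ or $Z^\dagger$, so they have the same $y$. By (4), $\delta u^+$, $\delta u^-$ and $\delta\ell$ all have the same $\bar m$-component.

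### B. Shape Coordinates

The four null vectors $m_{ab}$ of a tetrahedron define distinct points of a conic, so any three are linearly independent. Up to a phase there is thus a unique $e_{ab}$ with

$$
\sum_bj_{ab}e_{ab}m_{ab}=0,\qquad \sum_bj_{ab}|e_{ab}|^2=1 .
$$

For a variation $xm+y\bar m$ of the normals, put

$$
p_a=\sum_bj_{ab}\bar e_{ab}x_{ab},\qquad q_a=\sum_bj_{ab}e_{ab}y_{ab}.
$$

Both vanish on a complex rotation $\omega_a\times n_{ab}$. The variations that preserve closure form a five-dimensional space, so each is uniquely of the form

$$
x_{ab}=p_ae_{ab}-\tfrac i2\,\omega_a\cdot\bar m_{ab},\qquad
y_{ab}=q_a\bar e_{ab}+\tfrac i2\,\omega_a\cdot m_{ab}. \tag{8}
$$

The first equation alone is a bijection between $(p_a,\omega_a)$ and $x_a\in\mathbb C^4$. The number $p_a$ measures the change of the cross-ratio of the four spinors.

Closure implies $\sum_bj_{ab}\,m_{ab}\otimes\bar m_{ab}=I_a$, where

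$$
I_a=\sum_bj_{ab}(1-n_{ab}\otimes n_{ab})>0 .
$$

For two variations of the form (8) it follows that

$$
\sum_bj_{ab}x_{ab}y'_{ab}=p_aq'_a+\tfrac14\,\omega_a\cdot I_a\cdot\omega'_a . \tag{9}
$$

A metric component changes under (8) by

$$
\delta F=\bar o\cdot p+o\cdot q,\qquad
o_a=j_{ab}j_{ac}\big(\bar e_{ab}\,\bar m_{ab}\cdot n_{ac}+\bar e_{ac}\,\bar m_{ac}\cdot n_{ab}\big), \tag{10}
$$

where the other four entries of $o\in\mathbb C^5$ are zero.

Finally, let $\delta n^R$ be the change of the normals along the Regge family. We define

$$
(v\,\delta j)_a=\tfrac12\sum_bj_{ab}\,\bar e_{ab}\,\bar m_{ab}\cdot\delta n^R_{ab}.
$$

### C. Five Weyl Modes

Let $\mathcal L^\pm\subset\mathbb C^5\oplus\mathbb C^5$ be the set of $(p,q)$ arising from linearized solutions of (6). Equivalently, these come from variations $\delta b^\pm$ that preserve closure, the relation $b_{ab}=-b_{ba}$, and the squared lengths $b\cdot b$. Complex conjugation gives $\mathcal L^-=\{(\bar q,\bar p):(p,q)\in\mathcal L^+\}$.

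Both spaces are isotropic for the form $p\cdot q'-q\cdot p'$. Indeed, (9) and $m\times\bar m=2in$ give

$$
2i\,(p\cdot q'-q\cdot p')=\sum_{a\ne b}j_{ab}^{-2}\;b_{ab}\cdot(\delta b_{ab}\times\delta b'_{ab}),
$$

and the two ends of each link cancel. Hence $\dim\mathcal L^\pm\le5$.

To construct elements of $\mathcal L^+$, take a complex traceless symmetric $3\times3$ matrix $\psi$ and put $\psi_a=(R^+_a)^{-1}\psi R^+_a$. The variation $\delta b^+=\psi b^+$ preserves closure and antisymmetry. It changes the areas by $\delta j_{ab}(\psi)=j_{ab}\,n_{ab}\cdot\psi_a\cdot n_{ab}$. Subtracting the Regge variation with the same $\delta j$ gives $(P\psi,Q\psi)\in\mathcal L^+$, where

$$
\begin{aligned}
(P\psi)_a&=\tfrac12\sum_bj_{ab}\bar e_{ab}\;\bar m_{ab}\cdot\psi_a\cdot n_{ab}-\big(v\,\delta j(\psi)\big)_a,\\
(Q\psi)_a&=\tfrac12\sum_bj_{ab}e_{ab}\;m_{ab}\cdot\psi_a\cdot n_{ab}-\big(\bar v\,\delta j(\psi)\big)_a .
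\end{aligned} \tag{11}
$$

The same construction with $b^-$ gives elements of $\mathcal L^-$.

We claim that if $\psi^+$ and $\psi^-$ give the same $(p,q)$ in the two constructions, then $\psi^+=\psi^-=0$. By (10), the two variations change every product $b_{ab}\cdot b_{ac}$ by the same amount. Now $(\psi^+,-\psi^-)$, viewed as a bilinear form on bivectors, is a Weyl tensor. A change $\delta g$ of the flat metric changes the same products through the Kulkarni–Nomizu product of $\delta g$ and $g$, which has no Weyl part. We thus obtain an algebraic curvature tensor $\mathcal R$, with Weyl part $2(\psi^+,-\psi^-)$, whose restriction to each of the five tetrahedra is zero.

Use the four edges $\epsilon_1,\dots,\epsilon_4$ at one vertex as a basis. The four tetrahedra at that vertex force all components of $\mathcal R$ with a repeated index to vanish. In the fifth tetrahedron, evaluate $\mathcal R$ on

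$$
(\epsilon_2-\epsilon_1)\wedge(\epsilon_3-\epsilon_1)\quad\text{and}\quad(\epsilon_2-\epsilon_1)\wedge(\epsilon_4-\epsilon_1).
$$

This gives $\mathcal R_{1342}=\mathcal R_{1423}$. Permuting indices shows that $\mathcal R_{1234}$ has the same value. The Bianchi identity then gives $\mathcal R=0$, which proves the claim.

Taking $\psi^-=0$ shows that (11) is injective. So $\mathcal L^\pm$ are Lagrangian, (11) spans $\mathcal L^+$, and $\mathcal L^+\cap\mathcal L^-=0$.

We now regard $P$ and $Q$ as $5\times5$ matrices. The form $P^\dagger P-Q^\dagger Q$ is the symplectic pairing of $\mathcal L^-$ with $\mathcal L^+$, so it is non-degenerate. We may therefore choose the basis of matrices $\psi$ so that

$$
P^\dagger P+Q^\dagger Q=1,\qquad P^\dagger P-Q^\dagger Q=\operatorname{diag}(\kappa_1,\dots,\kappa_5),\qquad 0<|\kappa_k|\le1 . \tag{12}
$$

The columns in this basis are denoted by $P_k$ and $Q_k$. None of these objects depends on $\gamma$.

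### D. Response of the Critical Point

Let $(p,q)$ be the shape coordinates of $\delta\ell$. By Section III A, $\delta u^\pm$ have coordinates $(p^\pm,q)\in\mathcal L^\pm$, and

$$
2p=(1-i\gamma)p^++(1+i\gamma)p^- .
$$

Write $(p^+,q)=(Pc,Qc)$. The space $\mathcal L^-$ is isotropic and spanned by the columns of $(\bar Q,\bar P)$, so $P^\dagger p^-=Q^\dagger q$. Multiplying the last display by $P^\dagger$ gives

$$
2P^\dagger p=\big[(1-i\gamma)P^\dagger P+(1+i\gamma)Q^\dagger Q\big]c=\operatorname{diag}(1-i\gamma\kappa_k)\,c .
$$

We conclude that

$$
q=\Gamma p,\qquad \Gamma=\sum_k\frac{2Q_kP_k^\dagger}{1-i\gamma\kappa_k}. \tag{13}
$$

By (12), the $P_k$ are mutually orthogonal, and so are the $Q_k$. The singular values of $\Gamma$ are therefore

$$
\sqrt{\frac{1-\kappa_k^2}{1+\gamma^2\kappa_k^2}}<1 . \tag{14}
$$

The same computation recovers the non-degeneracy of the $(g,z)$ Hessian [8], including at $\gamma=0$, which we need below. Suppose $x=0$.

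1. Then $p=0$, so $c=0$ and $p^\pm=q=0$. Thus $\delta u^\pm$ are rotations.
2. These rotations have equal $y$, so they coincide. They vanish because $x=0$.
3. By (6), $\delta R_aR_a^{-1}-\delta R_bR_b^{-1}$ generates a rotation about $b_{ab}$, for each sign.
4. The vectors $b_{ab},b_{bc},b_{ca}$ are independent. In the rest frame of $a$, two of them are real and independent, and the third has a non-zero imaginary part along their cross product.
5. Summing step 3 around the triple $a,b,c$ and using $g_1=1$ gives $\delta R_a=0$. Since $u^-_{ab}$ determines $z_{ab}$ and $z_{ab}^\dagger$, these do not vary either.

So the Hessian has no kernel, and $\Phi$ is analytic in $(j,\xi,\gamma)$ near the Regge data for every real $\gamma$.

## IV. Spinfoam Propagator in Closed Form

We now let the areas vary and insert the flux operators.

### A. Effective Action for the Areas

Express the spinors of the state relative to the Regge family:

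$$
\xi_{ab}(j)=e^{i\varphi_{ab}}\,\frac{\xi^R_{ab}(j)+x_{ab}J\xi^R_{ab}(j)}{\sqrt{1+|x_{ab}|^2}} .
$$

Here $x_{ab}(j)$ and the real phases $\varphi_{ab}(j)$ vanish at $j^0$. By (7) and the homogeneity of (3) in each spinor,

$$
\Phi(j,\xi(j))=i\gamma S_R+i\theta\cdot j+\sum_{a\ne b}j_{ab}\big(2i\varphi_{ab}+x_{ab}y_{ab}-|x_{ab}|^2\big)+O(\delta j^3). \tag{15}
$$

Decompose the linear part of $x$ as in (8). Then $p$ and $\omega_a$ are linear functions of $\delta j$. Equations (9) and (13) give

$$
\sum_{a\ne b}j_{ab}\big(x_{ab}y_{ab}-|x_{ab}|^2\big)=p\cdot\Gamma\cdot p-|p|^2+\tfrac14\sum_a(\omega_a-\bar\omega_a)\cdot I_a\cdot\omega_a . \tag{16}
$$

The normals of the state fail to close by

$$
C_a=\sum_bj_{ab}(x_{ab}m_{ab}+\bar x_{ab}\bar m_{ab})=I_a\operatorname{Im}\omega_a .
$$

So the last term of (16) equals $\sum_a\big(-\tfrac12C_a\cdot I_a^{-1}\cdot C_a+\tfrac i2C_a\cdot\operatorname{Re}\omega_a\big)$.

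Collect the remaining phases into the real, $\gamma$-independent quadratic form

$$
\mathcal T=\sum_aC_a\cdot\operatorname{Re}\omega_a+4\Big[\sum_{a\ne b}j_{ab}\varphi_{ab}\Big]_2 ,
$$

where $[\,\cdot\,]_2$ denotes the part quadratic in $\delta j$. Define a symmetric matrix $M$ by

$$
\delta j\cdot M\cdot\delta j=\sum_aC_a\cdot I_a^{-1}\cdot C_a+2\big(|p|^2-p\cdot\Gamma\cdot p\big)-i\mathcal T . \tag{17}
$$

The term of (15) linear in $\delta j$ cancels against $\zeta$. The weight of the area integral is therefore $\exp[-\tfrac\lambda2\,\delta j\cdot K\cdot\delta j+\cdots]$, with

$$
K=2\hat\alpha-i\gamma S_R''+M . \tag{18}
$$

By (14), $\operatorname{Re}M\ge0$, and its kernel consists of the $\delta j$ with $C_a=0$ and $p=0$. Hence $\operatorname{Re}K>0$, and $K$ is invertible.

For the adapted state, $p=0$ and $M=0$. For the frozen state,

$$
p=-v\,\delta j,\qquad C_a=\sum_b\delta j_{ab}\,n_{ab}.
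$$

### B. Flux Insertions

The fluxes act on $A$ as first-order differential operators in $x$. By (5) and (7), their symbols are $\gamma\lambda j\ell$. Here $\ell$ is regarded as a function of $x$ and of the momentum $\pi=2jy/(1+xy)$, which stands for $\lambda^{-1}\partial_x$.

Let $\mathcal F=j_{ab}j_{ac}\,\ell_{ab}\cdot\ell_{ac}$ be the symbol of $(\gamma\lambda)^{-2}\hat F$, and put

$$
f(j,\xi)=\frac{\langle W|\hat F|\lambda j,\xi\rangle}{(\gamma\lambda)^2A}.
$$

At leading order, $f$ is the value of $\mathcal F$ at the complex critical point. By (10) and (13), a displacement $x$ changes it by $\bar o\cdot p+o\cdot\Gamma\cdot p$. Along the family $\xi(j)$, its derivative is thus

$$
DF\cdot\delta j=\nabla F^R\cdot\delta j+\bar o\cdot p+o\cdot\Gamma\cdot p , \tag{19}
$$

where $F^R(j)$ is the metric component of the 4-simplex with areas $j$.

For two insertions, the operator representing $\hat F'$ acts on the product $fA$. The Leibniz rule gives

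$$
\frac{\langle W|\hat F\hat F'|\lambda j,\xi\rangle}{(\gamma\lambda)^4A}
=ff'+\frac1\lambda\,\partial_\pi\mathcal F'\cdot\partial_xf+O(\lambda^{-2}).
$$

At the real point, $\partial_\pi\mathcal F'$ is the displacement $x_{ab}=(2j_{ab})^{-1}\partial\mathcal F'/\partial y_{ab}$. By (10), its shape coordinate is $p=o'/2$. The second term is therefore $(\bar o\cdot o'+o\cdot\Gamma\cdot o')/(2\lambda)$.

It remains to average over $j$. The covariance of $f$ and $f'$ under the weight defined by (18) is $\lambda^{-1}DF\cdot K^{-1}\cdot DF'+O(\lambda^{-2})$. Adding the two contributions gives

$$
\boxed{\,G=\gamma^4\lambda^3\Big[\tfrac12\big(\bar o\cdot o'+o\cdot\Gamma\cdot o'\big)+DF\cdot K^{-1}\cdot DF'\Big]+O(\lambda^2).\,} \tag{20}
$$

This proves (1). The formula includes insertions on the same tetrahedron, which is the only case where $\bar o\cdot o'$ can be non-zero. The shape term does not depend on $\alpha$ or on the family $\xi(j)$.

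## V. The Small-$\gamma$ Limit of Spinfoam Propagator

The Regge regime of [3, 4] is $\gamma\to0^+$ with $\mu=\gamma\lambda$ fixed and $\alpha=\gamma\alpha_0$. In this regime Regge calculus predicts

$$
G_{\rm Regge}=\mu^3\,\nabla F^R\cdot K_R^{-1}\cdot\nabla F'^R,\qquad K_R=2\hat\alpha_0-iS_R'' .
$$

### A. Leading Order

Let $N\subset\mathbb R^{10}$ be the space of $\delta j$ for which $C_a=0$, $p=0$ and $\mathcal T(\delta j,\cdot)=0$. By (17), $M$ annihilates $N$ for every $\gamma$.

Conversely, suppose $Mu=0$ for a complex vector $u$. Then $\bar u\cdot(\operatorname{Re}M)\cdot u=0$. So the real and imaginary parts of $u$ satisfy $C_a=p=0$, and then $\mathcal Tu=0$. Hence $M$ is invertible on a complement of $N$, also at $\gamma=0$.

Since $K=M+\gamma K_R$, block inversion gives $\gamma K^{-1}\to(K_R|_N)^{-1}$. Moreover $DF=\nabla F^R$ on $N$. The leading term of (20) therefore tends to

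$$
\mu^3\;\nabla F^R|_N\cdot(K_R|_N)^{-1}\cdot\nabla F'^R|_N . \tag{21}
$$

This is the Regge propagator with the area fluctuations confined to $N$. The metric components include all squared areas, so (21) has rank $\dim N$. We conclude that **the Regge propagator is recovered if and only if $N=\mathbb R^{10}$.**

*Adapted state.* Here $N=\mathbb R^{10}$. Before any limit is taken, (20) reads

$$
G=G_{\rm Regge}+\tfrac12\gamma\mu^3\big(\bar o\cdot o'+o\cdot\Gamma\cdot o'\big)+O(\lambda^2).
$$

This gives the whole finite-$\gamma$ correction to the limit found in [4].

*Frozen state.* The four normals of a tetrahedron satisfy only one linear relation. So $C_a=0$ forces $\delta j_{ab}=c_aj^0_{ab}$, and the symmetry $\delta j_{ab}=\delta j_{ba}$ makes all $c_a$ equal. Both $\Phi$ at fixed $\xi$ and $S_R$ are homogeneous of degree one in $j$, so $Mj^0=S_R''j^0=0$. Thus $N=\mathbb Rj^0$, and (21) becomes

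$$
\frac{2\mu^3FF'}{h},\qquad h=j^0\cdot\hat\alpha_0\cdot j^0 . \tag{22}
$$

This has rank one and does not contain the Regge action.

No other choice of $\alpha$ repairs the frozen state. Take two linear combinations of metric components with zero background value. Their derivatives $u,u'$ annihilate $j^0$, because $DF\cdot j^0=2F$. Let $c>0$ be the smallest non-zero eigenvalue of the form $\sum_aC_a\cdot I_a^{-1}\cdot C_a$. Let $r=K^{-1}u'$, and let $r_\perp$ be its part orthogonal to $j^0$. Then

$$
c\,|r_\perp|^2\le\operatorname{Re}(\bar r\cdot K\cdot r)\le|r_\perp||u'|,
\qquad\text{so}\qquad
|u\cdot K^{-1}\cdot u'|\le|u||u'|/c .
$$

For such observables the leading term is $O(\gamma\mu^3)$, uniformly over all $\alpha$ with $\operatorname{Re}\alpha>0$. It vanishes in the Regge regime.

Normalizing the frozen intertwiners does not repair it either. Up to power-law factors, this amounts to using closed spinors with the same cross-ratios [9]. It removes $C_a$ but leaves $p=-v\,\delta j$. The map $v$ is non-zero, because any change of shape of one tetrahedron extends to the 4-simplex. So again $N\neq\mathbb R^{10}$.

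### B. All Orders for the Frozen State

We now take the same limit in every coefficient of the expansion in $1/\mu$. Write $j=s(j^0+u)$ with $u\perp j^0$, so that $d^{10}j\propto s^9\,ds\,d^9u$. Up to a constant, the exponent is

$$
\lambda\big[s\,\phi(u,\gamma)-\gamma\,\delta j\cdot\hat\alpha_0\cdot\delta j\big],\qquad
\phi=\Phi(j^0+u,\xi)-i\zeta\cdot(j^0+u).
$$

The function $\phi$ vanishes to second order at $u=0$. By Section V A, its Hessian is non-degenerate at $\gamma=0$.

We can therefore integrate over $u$ by stationary phase in $\lambda$, with coefficients analytic in $(s,\gamma)$ near $(1,0)$. The critical point $u$ vanishes at $\gamma=0$ and at $s=1$. The critical value of the exponent is

$$
-\mu\,(s-1)^2\,h(s,\gamma),\qquad h(s,0)=h ,
$$

with $h(s,\gamma)$ analytic.

All corrections to the prefactor are powers of $1/\lambda=\gamma/\mu$. Each coefficient of the remaining expansion in $1/\mu$ is thus analytic at $\gamma=0$, where only the leading prefactor survives.

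That prefactor is proportional to $s^{-15/2}$. The measure contributes $s^9$, the vertex contributes $s^{-12}$, and the nine Gaussian integrals contribute $s^{-9/2}$. Each metric insertion becomes $\mu^2s^2F$. Hence, to all orders in $1/\mu$,

$$
\lim_{\gamma\to0^+}\langle\hat F_1\cdots\hat F_n\rangle
=\mu^{2n}F_1\cdots F_n\,
\frac{\int ds\;s^{2n-15/2}\,e^{-\mu h(s-1)^2}}{\int ds\;s^{-15/2}\,e^{-\mu h(s-1)^2}}, \tag{23}
$$

with both integrals expanded at $s=1$. In particular,

$$
G\to FF'\Big(\frac{2\mu^3}{h}-\frac{7\mu^2}{h^2}+\cdots\Big).
$$

In this limit the perturbation series sampled by the thimble of [5] describes only fluctuations of the overall size.

## VI. Explicit Results

We evaluate (20) for the 4-simplex of [5]. It has $j^0_{1a}=5$ and $j^0_{ab}=2$ for $a,b\ge2$, and is symmetric under the permutation group $S_4$. We take the critical point with $\Theta_{1a}>0$; the other follows from $\gamma\to-\gamma$. The computations are in the Appendix.

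Assign type $k=0$ to the pairs $23,45$, type $1$ to $24,35$, and type $2$ to $25,34$. Put

$$
w=e^{2\pi i/3},\qquad \Delta=175-13\sqrt3\,i\gamma,\qquad z=\frac{11}{14-5\sqrt3\,i\gamma}.
$$

The numbers $\kappa_k$ are $13\sqrt3/175$, twice, and $5\sqrt3/14$, three times. The matrix $\Gamma$ has zero diagonal, and for $a,b\geq2$,

$$
\Gamma_{1a}=\frac{37\sqrt{22}}{2\Delta},\qquad \Gamma_{ab}=-\frac z2\,w^{2k(ab)} . \tag{24}
$$

The component displayed in [5] is $G^{2315}_{14}$, for which $F=F_1^{23}$ and $F'=F_4^{15}$. For the frozen state and any $S_4$-invariant $\alpha$,

$$
G^{2315}_{14}=\gamma^4\lambda^3\Big[\frac{10175}{9\Delta}+\sum_{\rm blocks}DF\cdot K^{-1}\cdot DF'\Big]+O(\lambda^2). \tag{25}
$$

Three blocks contribute. For each we list $\mathcal K=\delta j\cdot(K-2\hat\alpha)\cdot\delta j$ and the linear forms $DF$, $DF'$.

*Singlet:* $\delta j_{1a}=X$ and $\delta j_{ab}=Y$.

$$
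\mathcal K=\tfrac{24}{11}(1-2\sqrt3\,i\gamma)\big(X-\tfrac52Y\big)^2,\qquad DF=DF'=-\tfrac{10}3X .
$$

*Doublet:* $\delta j_{1a}=0$ and $\delta j_{ab}=\eta w^{k(ab)}+\bar\eta w^{-k(ab)}$.

$$
\mathcal K=12|\eta|^2\,\frac{35-3\sqrt3\,i\gamma+6\gamma^2}{\Delta},
$$

$$
DF=-\frac{200(7-2\sqrt3\,i\gamma)}{\Delta}\,\eta,\qquad
DF'=-5\eta-\frac{20(36-5\sqrt3\,i\gamma)}{\Delta}\,\bar\eta .
$$

*Triplet:* $\delta j_{1a}=X\chi_a$ with $\chi=(1,1,-1,-1)$, and $\delta j_{23}=-\delta j_{45}=Y$, the other areas being fixed.

$$
\begin{aligned}
\mathcal K={}&\tfrac25X^2+\tfrac{24}{11}\big(X-\tfrac56Y\big)^2+\tfrac4{33}Y^2+\tfrac8{55}(1+z)\big(Y-\tfrac{11}{10}X\big)^2\\
&-\tfrac{\sqrt3\,i\gamma}{275}\big(122X^2-240XY+100Y^2\big),
\end{aligned}
$$

$$
DF=-10X,\qquad DF'=\tfrac{10}3(X+Y)+\tfrac13(1+z)\big(Y-\tfrac{11}{10}X\big).
$$

The other two components of the triplet have $DF=0$.

The doublet shows the failure of the Regge limit directly. There the eigenvalue of $K-2\hat\alpha$ tends to $1/5$ as $\gamma\to0$, whereas Regge calculus gives $2\sqrt3\,i\gamma/13$.

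The values $\alpha_1=0.2$, $\alpha_2=0.3$, $\alpha_3=0.4$ quoted in [5] make some off-diagonal entries of $\alpha$ larger than the diagonal ones. That matrix is not positive definite. We therefore keep $\alpha$ general and make no comparison with the decimals reported there.

## VII. Conclusion

We have expressed the leading Lorentzian EPRL propagator on a 4-simplex in closed form, for all real $\gamma$ and all states (2). Apart from the Regge Hessian, the $\gamma$-dependence generated by the vertex is carried by the matrix $\Gamma$, whose poles lie at $\gamma=-i/\kappa_k$.

The Regge limit requires the normals of the state to follow the Regge geometry of the summed areas. With fixed normals only the overall scale fluctuates in that limit, at every perturbative order. The agreement found in [5] between Monte Carlo sampling and stationary phase is unaffected, since both concern the same integral. A thimble computation aimed at Regge correlations should, however, use the adapted state. Equations (20) and (25) provide exact benchmarks for such computations.

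The subleading coefficients at finite $\gamma$ and the non-perturbative terms are not determined here.

## Appendix: Computations for the Symmetric 4-Simplex

Let $\sqrt3\,\nu_a$, for $a=2,\dots,5$, be $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$. Put $t=\tanh\Theta_{1a}=\sqrt3/5$. All closed antisymmetric configurations have the form

$$
b^+_{1a}=5U\nu_a,\qquad b^+_{ab}=\tfrac54\big[U(\nu_a-\nu_b)-it\,V(\nu_a\times\nu_b)\big],
$$

with $3\times3$ matrices $U,V$. The background is $U=V=1$.

Consider a tetrahedron with a threefold axis, base area $j_B$ and side areas $j_S$. Equation (10) gives $|o|^2=j_S^2j_B-j_B^3/9$ for a base-side pair. With a suitable phase of $e$,

$$
o(F_1^{2b})=\tfrac{10\sqrt{10}}3\,w^{k(2b)},\qquad o(F_a^{1b})=\tfrac{\sqrt{55}}3\,w^{-k(ab)} .
$$

### 1. Variations at Fixed Areas

For $\varepsilon=\pm1$, the areas are preserved by

$$
\delta U=\operatorname{diag}(1,w^\varepsilon,w^{2\varepsilon}),\qquad
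\delta V=\frac{3(1-\varepsilon t)}{\varepsilon t\,(3+\varepsilon t)}\,\delta U .
$$

These variations give

$$
\delta F_1^{2b}=\tfrac{100}3\,w^{\varepsilon k},\qquad
\delta F_a^{1b}=\tfrac{25}6\,\frac{(1+\varepsilon t)(3-\varepsilon t)}{3+\varepsilon t}\,w^{\varepsilon k}.
$$

For $\varepsilon=1$ the non-zero coordinates are $q_1$ and four equal $p_a$, with

$$
\frac{2p_a}{q_1}=\frac{3-t}{3+t}\sqrt{\frac{1+t}{1-t}} .
$$

For $\varepsilon=-1$, the ratio $p_1/(2q_a)$ has the same value. Both modes have $\kappa=t(3+t^2)/(9-5t^2)=13\sqrt3/175$.

The areas are also preserved by $\delta U=0$, $\delta V_{yz}=1+it/\sqrt3$, $\delta V_{zy}=1-it/\sqrt3$. For this mode $p_a$ and $q_a$ are proportional to $\chi_a$, with ratio $-(1+t)/(1-t)$. So $\kappa=2t/(1+t^2)=5\sqrt3/14$. Cyclic permutations of the axes give two more modes, with the ratio multiplied by $w^{-2}$ and $w^{-4}$.

Inserting these five modes in (13) gives (24) and the first term of (25).

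### 2. Regge Variations

Take the 4-normals proportional to $(1+W_a,\;tU\nu_a)$, with $U$ real symmetric and $\sum_aW_a=0$. Up to an overall scale,

$$
b^+_{1a}=5U\nu_a,\qquad
b^+_{ab}=\tfrac54\big[(1+W_b)U\nu_a-(1+W_a)U\nu_b-it\,U\nu_a\times U\nu_b\big],
$$

$$
\tanh\Theta_{1a}=\frac{t\,|U\nu_a|}{1+W_a},\qquad
\tanh\Theta_{ab}=-\frac{(4t/5)\,j_{ab}}{(1+W_a)(1+W_b)-t^2\,U\nu_a\cdot U\nu_b}.
$$

We have $I_1=40/3$. For $a\ge2$, $I_a$ has eigenvalue $11/6$ along the axis and $121/12$ across it.

At fixed cross-ratio, closure is restored by $\delta n_{ab}=-(1-n_{ab}\otimes n_{ab})I_a^{-1}C_a$. For $a\ge2$ this contributes $-5\,\delta j_{ab}$ to $\delta F_a^{1b}$, up to a term independent of $b$. The rest of the Regge variation determines $v\,\delta j$ through (10). Linearizing gives the following.

- *Singlet.* Here $v\,\delta j=0$ and $\tanh^2\Theta_{1a}=3-18j_{ab}^2/j_{1a}^2$. Hence $\delta j\cdot S_R''\cdot\delta j=\tfrac{48\sqrt3}{11}(X-\tfrac52Y)^2$.

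- *Doublet.* Take $\delta U=\operatorname{diag}(\beta w^k+\bar\beta w^{-k})$ and $W_a=0$. Then
$$
\eta=-\tfrac{13}{12}\beta,\quad \delta\Theta_{ab}=-\tfrac{2\sqrt3}{13}\delta j_{ab},\quad (v\,\delta j)_1=\sqrt{10}\,\bar\beta,\quad (v\,\delta j)_a=\tfrac{35}{4\sqrt{55}}\beta .
$$

- *Triplet.* Take $\delta U_{yz}=\delta U_{zy}=\beta$ and $W_a=W\chi_a$. Then
$$
X=\tfrac{10}3\beta,\quad Y=2\beta+\tfrac{25}{12}W,\quad
\delta\Theta_{1a}=\tfrac{5\sqrt3}{22}\big(\tfrac23\beta-W\big)\chi_a,\quad
\delta\Theta_{23}=-\tfrac{4\sqrt3}{11}\big(\beta-\tfrac{25}{24}W\big),
$$
$$
(v\,\delta j)_1=0,\qquad (v\,\delta j)_a=-\frac{\chi_a}{\sqrt{55}}\big(Y-\tfrac{11}{10}X\big).
$$

The map from geometries to areas is invertible in each block, so the assumption of Section II A holds.

Finally, a reflection conjugates the spinors and reverses the sign of $\mathcal T$. The areas carry two singlets, one doublet and two standard triplets of $S_4$. The symmetric square of this representation does not contain the sign representation, so $\mathcal T=0$. Substitution in (17)–(19) gives the blocks of Section VI.
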